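\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
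\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}

\title{Galois descent and the modular isomorphism problem\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite $p$-group $G$ with trivial third dimension subgroup $D_3(G)$ can be recovered from its group algebra over the prime field, by a theorem of Passi and Sehgal. Margolis and Sakurai asked whether this remains true over every field of characteristic $p$. In this paper, we prove that it does for every prime, the main case being $p=2$. An isomorphism of group algebras makes the $2$-step nilpotent Lie algebras of the two groups forms of each other, and we show that the corresponding class in Galois cohomology is trivial. More generally, the group algebra over any field of characteristic $p$ determines $G/D_3(G)$ whenever $p$ is odd or $G$ has nilpotency class two.
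\end{abstract}

\section{Introduction}

Given a finite $p$-group $G$ and a field $F$ of characteristic $p$, we say that $G$ is determined by $FG$ if every group $H$ with $FH\cong FG$ as $F$-algebras is isomorphic to $G$. The modular isomorphism problem asks which groups have this property, see \cite{marg22} for a survey. Not all of them do, since Garc\'ia-Lucas, Margolis and del R\'io found counterexamples among the $2$-groups of nilpotency class three in \cite{gmd22}. The problem becomes harder as the field grows, because non-isomorphic algebras over $\F_p$ can become isomorphic after extending the scalars. In this paper, we study it over arbitrary fields for the groups with trivial third dimension subgroup.

We first recall what these groups are. The $n$-th dimension subgroup is $D_n(G)=G\cap(1+I^n)$, with $I$ the augmentation ideal of $\F_pG$. Thus $D_2(G)$ is the Frattini subgroup $\Phi(G)$, and
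\[
D_3(G)=G^p\gamma_3(G)\ \text{ if $p$ is odd},\qquad D_3(G)=\Phi(G)^2[\Phi(G),G]\ \text{ if $p=2$}.
\]
The $2$-groups with $D_3(G)=1$ are therefore those whose Frattini subgroup is central and elementary abelian. This class is very large. By results of Higman \cite{higm60} and Sims \cite{sims65}, it contains $2^{(2/27+o(1))n^3}$ groups of order $2^n$, and the same estimate holds for the number of all groups of that order.

Passi and Sehgal proved in \cite{ps72} that $\F_pG$ determines $G/D_3(G)$. Their argument uses that every scalar is an integer modulo $p$, and it does not carry over to larger fields. Margolis and Sakurai observe in \cite[Section 2.2]{ms25} that the invariants known over all fields do not cover the groups with $D_3(G)=1$, and they ask whether these groups are determined by their group algebra over every field of characteristic $p$.

For $p=2$, only partial answers have been given so far. They concern groups of small order \cite{ms26}, groups with two generators \cite{ms25}, and most groups with cyclic centre \cite{gm24}. Liu \cite{liu26} treats all groups with $D_3(G)=1$, but only over the fields $\F_{p^m}$ with $m$ coprime to $c_G!$, where $c_G$ is the number of connected components of the automorphism group of $\overline{\F}_pG$. For odd $p$, Tuzzolo \cite{tuzz26} recently gave a positive answer to the modular isomorphism problem for the larger class of groups with $D_{p+1}(G)=1$. Our main result answers the question of Margolis and Sakurai for all primes. The case for which we claim novelty is $p=2$.

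\begin{theoremintro}[Trivial third dimension subgroup]\label{thm:A}
Let $p$ be a prime, $F$ a field of characteristic $p$ and $G$ a finite $p$-group with $D_3(G)=1$. If $H$ is a group with $FG\cong FH$ as $F$-algebras, then $G\cong H$.
\end{theoremintro}

\noindent We obtain it from the following statement, which extends the invariant of Passi and Sehgal to arbitrary fields.

\begin{theoremintro}[The quotient by $D_3$]\label{thm:B}
Let $F$ be a field of characteristic $p$ and $G$ a finite $p$-group. If $p=2$, assume that $[\Phi(G),G]\leq\Phi(\Phi(G))$, which holds for every group of nilpotency class at most two. If $H$ is a group with $FG\cong FH$ as $F$-algebras, then $G/D_3(G)\cong H/D_3(H)$.
\end{theoremintro}

The strategy is taken from the work of Der\'e and Witdouck \cite{dw22} on nilpotent Lie algebras associated to graphs. They classify the forms of such a Lie algebra by showing that the Galois cohomology of its automorphism group only depends on the finite group of connected components. In our setting, the quotient $G/D_3(G)$ is encoded by a $2$-step nilpotent Lie algebra $\n_G$ over $\F_p$, together with a squaring map if $p=2$. An isomorphism $FG\cong FH$ makes $\n_H$ a form of $\n_G$. Non-trivial forms do exist, see Example \ref{ex:forms}, so we have to show that a cocycle coming from an isomorphism of group algebras does not meet the non-trivial components.

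The extra information comes from derivations. The homomorphisms from a group to the additive group of the field give a torus of derivations of its group algebra, and this torus remembers the field $\F_p$. Comparing the tori of $G$ and $H$ confines the cocycle to a group $M$ generated by elementary linear maps. For odd $p$ this group consists of automorphisms of the Lie algebra, and the proof is finished. For $p=2$ it does not, and the main work is to show that it still meets the automorphism group only inside the identity component.

Section \ref{sec:relations} introduces the group $M$ and proves this last statement. In Section \ref{sec:galois} we deduce that the forms coming from $M$ are trivial. Section \ref{sec:derivations} deals with derivations and tori, and Theorems \ref{thm:A} and \ref{thm:B} are proven in Section \ref{sec:proof}.

\section{Quadratic relations of a $p$-group and their automorphisms}\label{sec:relations}

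From now on, $k$ denotes the algebraic closure of $\F_p$. For an $\F_p$-vector space $Y$ we write $Y_k=Y\otimes_{\F_p}k$. Algebraic groups are identified with their groups of $k$-points.

\subsection{The space of relations}

For a finite $p$-group $G$, we consider the $\F_p$-vector spaces
\[
V=G/\Phi(G),\qquad W=D_2(G)/D_3(G),\qquad X=\Hom(G,\F_p)=V^\ast .
\]
We add the group as an index when this is needed. Let $Q(X)$ be the exterior square $\Lambda^2X$ if $p$ is odd and the symmetric square $S^2X$ if $p=2$. In both cases the product of $x,y\in X$ is written as $xy$. Every $v\in V$ gives a linear map
\[
\partial_v:Q(X)\to X:\ xy\mapsto x(v)y-y(v)x .
\]

\begin{definition}
The \textit{space of relations} of $G$ is the kernel $R$ of the cup product $Q(X)\to H^2(G,\F_p)$.
\end{definition}

The next two lemmas are standard, but we include the arguments.

\begin{lemma}\label{lem:relations}
There is an isomorphism $R\cong\Hom(W,\F_p)$ under which $r([g,h])=\pm(\partial_{g}r)(h)$ for all $g,h\in G$, with a fixed sign. The pair $(X,R)$ determines $G/D_3(G)$ up to isomorphism.
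\end{lemma}

\begin{proof}
By the five-term exact sequence, the transgression maps the $G$-invariant homomorphisms $\Phi(G)\to\F_p$ isomorphically onto the kernel of the inflation $H^2(V,\F_p)\to H^2(G,\F_p)$. Up to sign, it sends a non-zero homomorphism $r$ to the class of the central extension $G/\ker(r)$ of $V$. If $p=2$, then $H^2(V,\F_2)=Q(X)$ and the invariant homomorphisms are those that vanish on $D_3(G)$. If $p$ is odd, then $Q(X)\subset H^2(V,\F_p)$ consists of the classes of the extensions of exponent $p$. These correspond to the invariant homomorphisms that vanish on $G^p$, and thus again to those that vanish on $D_3(G)$.

This gives the isomorphism. The formula holds because the extension with class $xy$ has commutator $x(g)y(h)-y(g)x(h)$. Finally, $G/D_3(G)$ is the central extension of $V$ by $W=R^\ast$ whose class in $H^2(V,W)=\Hom(R,H^2(V,\F_p))$ is the inclusion, up to sign.
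\end{proof}

The Lie algebra $\n_G$ of the introduction is $V\oplus W$, with the bracket and the squaring map that are dual to the inclusion $R\subset Q(X)$. We will work with $R$ directly.

The augmentation ideal $I$ of $kG$ is its unique maximal ideal, and $X_k$ is the dual of $I/I^2$. An isomorphism $\varphi:kH\to kG$ therefore induces a linear isomorphism $\varphi_\ast:(X_H)_k\to(X_G)_k:x\mapsto x\circ\varphi^{-1}$. A linear map on $X_k$ acts on $Q(X_k)$ through both factors, and we denote this action by the same letter.

\begin{lemma}\label{lem:graded}
For every algebra isomorphism $\varphi:kH\to kG$, the map $\varphi_\ast$ sends $(R_H)_k$ onto $(R_G)_k$.
\end{lemma}

\begin{proof}
The map $\varphi$ induces an isomorphism from the ring $\Ext^\ast_{kH}(k,k)=H^\ast(H,\F_p)\otimes k$ to the corresponding ring for $G$, which is $\varphi_\ast$ in degree one.
\end{proof}

\subsection{Admissible pairs and the group $M$}

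We fix the pair $(X,R)$ and write
\[
A=\{a\in\GL(X_k)\mid a(R_k)=R_k\}
\]
for its automorphism group. This is a linear algebraic group defined over $\F_p$, with identity component $A^0$. For $f\in X$ and $v\in V$, let $E_{f,v}\in\End(X_k)$ be the map $x\mapsto x(v)f$. These maps multiply as
\begin{equation}\label{eq:product}
E_{f',w}\,E_{f,v}=f(w)\,E_{f',v}.
\end{equation}

\begin{definition}
A pair $(f,v)\in X\times V$ of non-zero vectors is \textit{admissible} if $f\,\partial_vr\in R$ for all $r\in R$ and if, in case $p=2$, the space $\partial_vR$ has dimension at most one. We write $M\leq\GL(X_k)$ for the group generated by the invertible maps $1+tE_{f,v}$ with $t\in k$ and $(f,v)$ admissible.
\end{definition}

For $N\in\End(X_k)$, let $D_N$ be the endomorphism of $Q(X_k)$ given by $D_N(xy)=N(x)y+xN(y)$. Then
\begin{equation}\label{eq:expand}
(1+tN)(r)=r+t\,D_N(r)+t^2N(r)
\end{equation}
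for all $r\in Q(X_k)$. For $N=E_{f,v}$ we have $D_N(r)=f\,\partial_vr$. The last term $N(r)$ then vanishes if $p$ is odd, and it equals $r(v)f^2$ if $p=2$, where $r$ is viewed as a quadratic form on $V$. In particular, the vector space
\[
\mathfrak{a}=\{N\in\End(X_k)\mid D_N(R_k)\subset R_k\}
\]
contains $E_{f,v}$ for every admissible pair.

\begin{lemma}\label{lem:line}
If $N\in\mathfrak{a}$ and $1+N\in A$, then $1+N\in A^0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:expand} for $t=1$ gives $N(R_k)\subset R_k$. By the same equation, $1+tN$ lies in $A$ whenever it is invertible. These maps form an irreducible curve through $1$ and $1+N$.
\end{proof}

\begin{example}
For $p=2$, the group $M$ need not be contained in $A$. The group $C_4\rtimes C_4$ has $R=\spn(x^2,\,xy+y^2)$ for a suitable basis $x,y$ of $X$. If $x(v)=1$ and $y(v)=0$, then $(x+y,v)$ is admissible. The map $1+tE_{x+y,v}$ sends $x^2$ to $(1+t)^2x^2+t^2y^2$, which does not lie in $R_k$ for $t\neq0$.
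\end{example}

\subsection{The intersection of $M$ and $A$}

The goal of this section is the following result.

\begin{theorem}\label{thm:connected}
For every subspace $R\subset Q(X)$ we have $M\cap A\subset A^0$.
\end{theorem}

If $p$ is odd, then \eqref{eq:expand} shows that all generators of $M$ lie in $A$. They lie in $A^0$ by Lemma \ref{lem:line}, which proves the theorem. For the rest of this section we assume that $p=2$.

Let $\Omega\subset V$ be the set of vectors that occur in an admissible pair. For $v\in\Omega$, let $b_v$ be the non-zero element of $\partial_vR$ if there is one, and put $b_v=0$ otherwise. For $v\in\Omega$ and $f\neq0$, the pair $(f,v)$ is admissible exactly if $fb_v\in R$.

\begin{lemma}\label{lem:identities}
Let $(f,v)$ and $(f',w)$ be admissible pairs. Then
\begin{enumerate}[label=(\roman*)]
\item $b_v(w)=b_w(v)$ and $b_v(v)=0$,
\item $f(w)b_v+b_v(w)f\in\{0,b_w\}$,
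\item $f(w)\,f'b_v\in R$ if $b_v(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $(v,w)\mapsto(\partial_vr)(w)$ is alternating for every $r\in R$, which gives (i). The element in (ii) is $\partial_w(fb_v)$, so it lies in $\partial_wR$. Its product with $f'$ lies in $R$ because $(f',w)$ is admissible, and this gives (iii).
\end{proof}

We call $v\in\Omega$ \textit{isolated} if $b_v$ vanishes on $\Omega$. A \textit{block} is a plane $U=\spn(f,b_v)\subset X$, where $(f,v)$ is admissible, $v$ is not isolated and $f\neq b_v$. For every block we fix one such pair $(f,v)$ and write
\[
r_U=fb_v\in R\cap S^2U,\qquad \Omega_U=\{w\in\Omega\mid x(w)\neq0\text{ for some }x\in U\}.
\]

\begin{lemma}\label{lem:blocks}
Let $U$ be a block.
\begin{enumerate}[label=(\roman*)]
\item For every $w\in\Omega_U$ we have $b_w=\partial_wr_U\in U\setminus\{0\}$, and $w$ is not isolated. Distinct blocks $U$ have disjoint sets $\Omega_U$. If $U=\spn(f,b_v)$ as in the definition, then $v\in\Omega_U$.
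\item Let $(f',w)$ be admissible. If $w\in\Omega_U$, then $f'\in U$. If $w\notin\Omega_U$ and $w$ is not isolated, then $f'$ vanishes on $\Omega_U$.
\item There is a linear form $c$ on $R$ with $\partial_wr=c(r)\,\partial_wr_U$ for all $w\in\Omega_U$ and $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in\Omega_U$, the element $\partial_wr_U=f(w)b_v+b_v(w)f$ is non-zero, since $f$ and $b_v$ are linearly independent. Hence it equals $b_w$. As $v$ is not isolated, there is a $v'\in\Omega$ with $b_v(v')=1$. Then $v'\in\Omega_U$, so $b_{v'}\in U$. Since $b_{v'}(v)=1$, we also get $v\in\Omega_U$. It follows that $b_{v'},b_v$ is a basis of $U$ dual to $v,v'$, and thus
\begin{equation}\label{eq:dual}
\text{no non-zero element of $U$ vanishes on both $v$ and $v'$.}
\end{equation}
In particular no $w\in\Omega_U$ is isolated. If $s\in\Omega$ is any vector with $b_w(s)=1$, then $s\in\Omega_U$, and $b_s\neq b_w$ because $b_s(s)=0$. So $U=\spn(b_w,b_s)$ is determined by $w$.

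(ii) If $w\in\Omega_U$, choose $s\in\{v,v'\}$ with $b_w(s)=1$. Lemma \ref{lem:identities}(ii) gives $f'(s)b_w+f'\in\{0,b_s\}$, and thus $f'\in U$. Now let $w\notin\Omega_U$ be non-isolated. For every $s\in\Omega_U$ we have $b_w(s)=b_s(w)=0$, so the same lemma gives $f'(s)b_w\in U$. But $b_w$ is non-zero and vanishes on $v$ and $v'$, so $b_w\notin U$ by \eqref{eq:dual}. Hence $f'(s)=0$.

(iii) For $w\in\Omega_U$, define the linear form $c_w$ on $R$ by $\partial_wr=c_w(r)b_w$. If $b_w(s)=1$ with $s\in\Omega_U$, then
\[
c_w(r)=(\partial_wr)(s)=(\partial_sr)(w)=c_s(r).
\]
So $c_v=c_{v'}$, and by \eqref{eq:dual} every $c_w$ equals this form. Since $b_w=\partial_wr_U$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected} for $p=2$]
We divide the admissible pairs $(f,v)$ into three types:
\begin{enumerate}[label=(\alph*)]
\item $v$ is isolated,
\item $v\in\Omega_U$ for some block $U$, which is then unique,
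\item all the remaining pairs.
\end{enumerate}
A pair of type (c) has $f=b_v$, since otherwise it would define a block $U$ with $v\in\Omega_U$. Hence $f^2\in R$, and $1+tE_{f,v}\in A^0$ for all $t\in k$ by \eqref{eq:expand} and Lemma \ref{lem:line}. We write $M_1\leq A^0$ for the group generated by these maps.

Let $\mathcal{E}$ be the $k$-algebra, not necessarily with identity, generated by all $E_{f,v}$ with $(f,v)$ admissible. Let $\mathcal{I}_0\subset\mathfrak{a}$ be the linear span of the generators of type (a). We claim that $\mathcal{I}_0$ is an ideal of $\mathcal{E}$. Take $(f,v)$ of type (a) and any admissible pair $(f',w)$, so that $b_v(w)=b_w(v)=0$. We use \eqref{eq:product} and Lemma \ref{lem:identities}. If $E_{f',w}E_{f,v}$ is non-zero, it equals $E_{f',v}$, and $(f',v)$ is admissible by part (iii). If $E_{f,v}E_{f',w}$ is non-zero, it equals $E_{f,w}$ and $f'(v)=1$. In that case $(f,w)$ is admissible by part (iii), and $b_w\in\{0,b_v\}$ by part (ii), so $w$ is isolated. This proves the claim.

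For a block $U$, let $\mathcal{E}_U$ be the subalgebra generated by the $E_{f,w}$ with $(f,w)$ admissible and $w\in\Omega_U$. By Lemma \ref{lem:blocks}(ii), such a generator has product zero, in both orders, with every generator of type (c) and with every generator belonging to another block. Therefore
\[
\mathcal{I}=\mathcal{I}_0+\sum_U\mathcal{E}_U
\]
is an ideal of $\mathcal{E}$. The invertible elements of $1+\mathcal{I}$ thus form a group that is normalized by $M_1$, and this group contains the generators of $M$ of types (a) and (b). So every element of $M$ is of the form $a_1(1+N)$ with $a_1\in M_1$ and $N\in\mathcal{I}$. If this element lies in $A$, then so does $1+N$. By Lemma \ref{lem:line}, it suffices to show that $N\in\mathfrak{a}$ in this case.

Write $N=N_0+\sum_UN_U$ with $N_0\in\mathcal{I}_0$ and $N_U\in\mathcal{E}_U$, and fix a block $U$. We will show that $N_U\in\mathfrak{a}$. By Lemma \ref{lem:blocks}(ii) and \eqref{eq:product}, the map $N_U$ is a linear combination of maps $E_{x,w}$ with $x\in U$ and $w\in\Omega_U$. Lemma \ref{lem:blocks}(iii) then gives $D_{N_U}(r)=c(r)D_{N_U}(r_U)$ for all $r\in R$. Every map $E_{f,w}$ with $w\in\Omega\setminus\Omega_U$ vanishes on $U$, so $N$ and $N_U$ agree on $U_k$. Put $R_U=R\cap S^2U$. The map $u=1+N$ preserves $U_k$ and $R_k$, and hence also $(R_U)_k$. It remains to check that
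\begin{equation}\label{eq:goal}
D_N(r_U)\in(R_U)_k .
\end{equation}
This is clear if $\dim R_U=3$.

If $\dim R_U=1$, write $r_U=xy$ with $x,y$ a basis of $U$. An admissible pair $(f,w)$ with $w\in\Omega_U$ satisfies $fb_w=xy$ and $b_w=x(w)y+y(w)x$. So either $f=x$ and $y(w)=0$, or $f=y$ and $x(w)=0$. It follows that $\mathcal{E}_U$ acts diagonally in the basis $x,y$. Thus $D_N(xy)$ is a multiple of $xy$.

If $\dim R_U=2$, then $R_U$ contains a non-zero square, because the squares have codimension one in $S^2U$. As $r_U$ is not a square, there is a basis $x,y$ of $U$ with
\[
R_U=\spn(x^2,\ xy+\epsilon y^2),\qquad r_U\equiv xy+\epsilon y^2 \bmod x^2,\qquad \epsilon\in\{0,1\}.
\]
The squares in $(R_U)_k$ are the multiples of $x^2$. Hence $u(x)=\lambda x$ and $u(y)=\mu y+\nu x$ with $\lambda,\mu,\nu\in k$ and $\lambda\mu\neq0$. A direct computation gives $D_N(r_U)\equiv(\lambda+\mu)xy$ modulo $x^2$, which proves \eqref{eq:goal} if $\epsilon=0$. If $\epsilon=1$, then $u(r_U)\equiv\lambda\mu\,xy+\mu^2y^2$ modulo $x^2$. This lies in $(R_U)_k$, so $\lambda=\mu$, and \eqref{eq:goal} holds again.
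\end{proof}

\section{Galois cohomology}\label{sec:galois}

A subspace $R'\subset Q(X)$ is called an \textit{$\F_p$-form} of $R$ if $R'_k=a(R_k)$ for some $a\in\GL(X_k)$. The form is \textit{trivial} if $a$ can be chosen in $\GL(X)$. By Lemmas \ref{lem:relations} and \ref{lem:graded}, our task is to prove that certain forms are trivial.

Let $\sigma$ be the Frobenius automorphism $t\mapsto t^p$ of $k$. It acts on $X_k$, $Q(X_k)$ and $\GL(X_k)$ through the coordinates in a basis of $X$. If $R'_k=a(R_k)$ is a form, then both $R_k$ and $R'_k$ are stable under $\sigma$, and hence
\[
a^{-1}\sigma(a)\in A .
\]
This element is the value at $\sigma$ of the cocycle that represents $R'$ in $H^1(k/\F_p,A)$. As in \cite{dw22}, only the group of components $A/A^0$ contributes to this set. The role played there by Hilbert's theorem 90 is taken over by the following result.

\begin{theorem}[Lang \cite{lang56}]\label{thm:lang}
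Let $B$ be a connected algebraic group defined over $\F_p$. Then every element of $B$ is of the form $b^{-1}\sigma(b)$ with $b\in B$.
\end{theorem}

\begin{prop}\label{prop:descent}
Let $R'\subset Q(X)$ be a subspace with $R'_k=a(R_k)$ for some $a\in M$. Then $R'$ is a trivial form of $R$.
\end{prop}

\begin{proof}
The maps $E_{f,v}$ are defined over $\F_p$, so $M$ is stable under $\sigma$. Hence $a^{-1}\sigma(a)$ lies in $M\cap A$, and thus in $A^0$ by Theorem \ref{thm:connected}. Theorem \ref{thm:lang} gives a $b\in A^0$ with $a^{-1}\sigma(a)=b^{-1}\sigma(b)$. The map $ab^{-1}$ is fixed by $\sigma$, so it lies in $\GL(X)$, and it sends $R$ onto $R'$.
\end{proof}

The following example shows that some condition on $a$ is necessary.

\begin{example}[Non-trivial forms]\label{ex:forms}
The dihedral group $D_8$ has $R=\spn(xy)$. Here $A$ is the group of monomial matrices, which has two components, and $M=A^0$ is the diagonal torus. Twisting by the map that interchanges $x$ and $y$ gives the form $\spn(x^2+xy+y^2)$, which belongs to the quaternion group. Compare the example in \cite[Section 2.2]{ms25}.

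The group $D_8\times D_8$ has $R=\spn(x_1y_1,x_2y_2)$. Twisting by the interchange of the two factors gives the group of upper unitriangular $3\times3$ matrices over $\F_4$. This is the analogue of the twisted sum of two Heisenberg Lie algebras in \cite{dw22}. The form is non-trivial, since the two spaces of quadratic forms have respectively $9$ and $7$ common zeros in $\F_2^4$.
\end{example}

\section{Derivations of $kG$ and their tori}\label{sec:derivations}

Let $O=kV$ be the group algebra of $V=G/\Phi(G)$. We write its basis as $e^v$ with $v\in V$, its augmentation as $\varepsilon$ and its maximal ideal as $\m$. The kernel $J$ of $kG\to O$ is the ideal generated by all elements $yz-zy$ and by the $p$-th powers of the elements of $I$. So $J$ is preserved by algebra isomorphisms. It is also preserved by every derivation $\delta$ of $kG$. Indeed, $\delta$ preserves the ideal generated by the elements $yz-zy$, and $\delta(y^p)\equiv py^{p-1}\delta(y)=0$ modulo that ideal. Hence $\delta$ induces a derivation of $O$.

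We view $f\in X_k$ as an additive map $V\to k$ and define $d_f\in\Der(O)$ by $d_f(e^v)=f(v)e^v$. These derivations form the torus $\tor=\{d_f\mid f\in X_k\}$. Every $\delta\in\Der(O)$ is given by the additive map $v\mapsto\delta(e^v)e^{-v}$, and therefore
\begin{equation}\label{eq:weights}
\Der(O)=\bigoplus_{v\in V}e^v\tor,\qquad [d_f,e^vd_{f'}]=f(v)\,e^vd_{f'} .
\end{equation}
We say that $d_f$ is \textit{regular} if $f:V\to k$ is injective. The regular elements form a non-empty open subset of $\tor$. For each of them, $\ad(d_f)$ is diagonalizable on $\Der(O)$ with kernel $\tor$.

The torus determines the $\F_p$-structure of $X_k$, because
\begin{equation}\label{eq:toral}
d_f^{\,p}=d_f\iff f\in X .
\end{equation}
Finally, there is the map $\ev:\Der(O)\to(\m/\m^2)^\ast=X_k:\delta\mapsto\varepsilon\circ\delta$. It satisfies $\ev(d_f)=f$ and vanishes on the derivations that preserve $\m$. For an algebra isomorphism $\psi$ we have $\ev(\psi\delta\psi^{-1})=\psi_\ast\ev(\delta)$, with $\psi_\ast$ defined as before Lemma \ref{lem:graded}.

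\subsection{The derivations that come from $kG$}

Consider the vector space
\[
\mathcal{D}=\tor+\spn_k\{e^vd_f\mid(f,v)\text{ admissible}\}\subset\Der(O).
\]
The proof of the next result uses the classical description of the derivations of a group algebra as cocycles for the conjugation action.

\begin{prop}\label{prop:derivations}
If $p=2$, assume that $[\Phi(G),G]\leq\Phi(\Phi(G))$. Then every derivation of $kG$ induces an element of $\mathcal{D}$.
\end{prop}

\begin{proof}
The derivations of $kG$ are spanned by those of $\F_pG$. The cosets of $\Phi(G)$ give a $V$-grading of $\F_pG$, and the homogeneous components of a derivation are again derivations. So we may assume that $\delta\in\Der(\F_pG)$ is homogeneous of degree $v$. It then induces $e^vd_f$ for some $f\in X$. We may assume that $v\neq0$ and $f\neq0$, and we show that $(f,v)$ is admissible.

Choose $g\in G$ above $v$. For $h\in G$, let $c(h)\in\F_pW$ be the image of $\delta(h)h^{-1}g^{-1}\in\F_p\Phi(G)$, and let $\chi(h)\in W$ be the image of $hgh^{-1}g^{-1}$. Since $W$ is central in $G/D_3(G)$, the map $\chi:G\to W$ is a homomorphism, and the Leibniz rule gives
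\begin{equation}\label{eq:cocycle}
c(hh')=c(h)+\chi(h)c(h').
\end{equation}
The augmentation of $c(h)$ is $f(h)$. Let $I_W$ be the augmentation ideal of $\F_pW$, and let $\bar c(h)$ be the class of $c(h)-f(h)$ in $I_W/I_W^2\cong W$. Writing $W$ additively, equation \eqref{eq:cocycle} yields
\[
\bar c(hh')-\bar c(h)-\bar c(h')=\chi(h)f(h').
\]
Now apply an element $r\in R=\Hom(W,\F_p)$. We find that the cup product of $r\circ\chi$ and $f$ vanishes in $H^2(G,\F_p)$. By Lemma \ref{lem:relations} we have $r\circ\chi=\pm\partial_vr$, and thus $f\,\partial_vr\in R$. This finishes the proof for odd $p$.

Let $p=2$. The dimension of $\partial_vR$ equals that of $\chi(G)$, and we suppose that it is at least two. As $\chi$ is trivial on $\Phi(G)$, the restriction of $c$ to $\Phi(G)$ is a homomorphism to the additive group of $\F_2W$. It therefore vanishes on $\Phi(\Phi(G))$, and by assumption also on $[\Phi(G),G]$. Together with \eqref{eq:cocycle}, this gives
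\[
c(n)=c(hnh^{-1})=\chi(h)c(n)\qquad\text{for all }n\in\Phi(G),\ h\in G .
\]
So $c(n)$ is a multiple in $\F_2W$ of the sum of the elements of $\chi(G)$. This sum equals $\prod_i(1+w_i)$ for a basis $(w_i)$ of $\chi(G)$, and hence $c(n)\in I_W^2$.

A group is not the union of two proper subgroups, so there is an $h\in G$ with $f(h)\neq0$ and $\chi(h)\neq1$. For this element,
\[
c(h^2)=(1+\chi(h))c(h)\equiv1+\chi(h)\not\equiv0\pmod{I_W^2}.
\]
This is a contradiction, as $h^2\in\Phi(G)$.
\end{proof}

\subsection{Conjugacy of tori}

We now compare $\tor$ with a second torus inside $\mathcal{D}$. The argument is Chevalley's proof of the conjugacy of Cartan subalgebras by dense orbits \cite{chev41}. For the full Lie algebra $\Der(O)$, the conjugacy classes of maximal tori were determined by Demushkin \cite{demu70}. Here we need to control the linear part of the conjugating automorphism.

\begin{prop}\label{prop:conjugacy}
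Let $V'$ be an $\F_p$-vector space with dual $X'$, and let $\tor'\subset\Der(kV')$ be the corresponding torus. If $\psi:kV'\to O$ is an algebra isomorphism with $\psi\tor'\psi^{-1}\subset\mathcal{D}$, then there is an $a\in M$ such that $a\psi_\ast$ maps $X'$ onto $X$.
\end{prop}

\begin{proof}
Take an admissible pair $(f,v)$ and $t\in k$ with $1+tf(v)\neq0$. The unit $u=1+t(e^v-1)$ satisfies $u^p=1$, so
\[
\alpha(e^w)=e^wu^{f(w)}\qquad(w\in V)
\]
defines an algebra endomorphism $\alpha=\alpha_{f,v,t}$ of $O$. On $\m/\m^2=V_k$ it induces the invertible map $w\mapsto w+tf(w)v$. Hence $\alpha$ is an automorphism, and $\alpha_\ast=(1+tE_{f,v})^{-1}\in M$.

Let $\Gamma\leq\Aut(O)$ be the group generated by all these automorphisms, so that $\alpha_\ast\in M$ for every $\alpha\in\Gamma$. As it is generated by irreducible curves through the identity, $\Gamma$ is closed and connected \cite[Proposition 2.2]{bore91}. Its Lie algebra $\g$ consists of derivations of $O$ that preserve $\m$. Differentiating $\alpha_{f,v,t}$ at $t=0$ shows that $(e^v-1)d_f\in\g$. Therefore
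\[
\mathcal{D}\subset\widetilde{\mathcal{D}}:=\tor\oplus\g .
\]

We claim that $\widetilde{\mathcal{D}}$ is stable under conjugation by $\Gamma$. This holds for $\g$. For $\alpha=\alpha_{f,v,t}$ and $f'\in X_k$, we compute
\[
d_{f'}(\alpha(e^w))=\alpha(e^w)\left(f'(w)+f(w)f'(v)\,te^vu^{-1}\right).
\]
Since $\alpha$ preserves the subalgebra $k[e^v]$, it follows that $\alpha^{-1}d_{f'}\alpha=d_{f'}+\beta\,d_f$ for some $\beta\in k[e^v]$. The pair $(f,jv)$ is admissible for every non-zero $j\in\F_p$, so this derivation lies in $\mathcal{D}$. Thus $\alpha^{-1}\widetilde{\mathcal{D}}\alpha\subset\widetilde{\mathcal{D}}$, with equality for dimension reasons, and the claim follows.

Let $\s$ be either $\tor$ or $\psi\tor'\psi^{-1}$. In the second case, the regular elements of $\s$ are defined through $\psi$. The map $\ev$ is bijective on $\s$ and zero on $\g$, so $\widetilde{\mathcal{D}}=\s\oplus\g$. Take a regular element $y\in\s$. Differentiating the action of $\Gamma$ gives $[\g,y]\subset\widetilde{\mathcal{D}}$, and thus $\widetilde{\mathcal{D}}$ is stable under $\ad(y)$. By \eqref{eq:weights}, the map $\ad(y)$ is diagonalizable with kernel $\s$. Hence
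\[
\widetilde{\mathcal{D}}=\s\oplus[\widetilde{\mathcal{D}},y]=\s\oplus[\g,y].
\]
This means that the morphism $\Gamma\times\s\to\widetilde{\mathcal{D}}:(\alpha,z)\mapsto\alpha z\alpha^{-1}$ has a surjective differential at $(1,y)$. It is therefore dominant, and the conjugates of the regular elements of $\s$ contain a non-empty open subset of the vector space $\widetilde{\mathcal{D}}$.

The two open subsets obtained in this way intersect. So some $\alpha\in\Gamma$ conjugates a regular element of $\psi\tor'\psi^{-1}$ to a regular element of $\tor$. Taking centralizers in $\Der(O)$, we get
\[
(\alpha\psi)\,\tor'\,(\alpha\psi)^{-1}=\tor .
\]
Conjugation respects $p$-th powers. By \eqref{eq:toral}, it thus sends $\{d_f\mid f\in X'\}$ onto $\{d_f\mid f\in X\}$. Applying $\ev$ gives $\alpha_\ast\psi_\ast(X')=X$, and we can take $a=\alpha_\ast$.
\end{proof}

\section{Application to group algebras over arbitrary fields}\label{sec:proof}

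We can now combine the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:B}]
First note that a $2$-group of class at most two satisfies the assumption. Indeed, $\Phi(G)$ is generated by squares, and $[h^2,g]=[h,g]^2\in\Phi(\Phi(G))$ for all $g,h\in G$.

Comparing dimensions shows that $H$ is a $p$-group of the same order as $G$. An isomorphism $FH\to FG$ is a solution over $F$ of a system of polynomial equations with coefficients in $\F_p$, where one extra variable stands for the inverse of the determinant. By Hilbert's Nullstellensatz this system also has a solution over $k$, see also \cite{gd24}. So there is an isomorphism $\varphi:kH\to kG$. It induces an isomorphism $\psi:kV_H\to kV_G$, and $\psi_\ast=\varphi_\ast$ because $J\subset I^2$.

For $f\in(X_H)_k$, the rule $h\mapsto f(h)h$ defines a derivation of $kH$ that induces $d_f$ on $kV_H$. Its conjugate by $\varphi$ is a derivation of $kG$ that induces $\psi d_f\psi^{-1}$. Proposition \ref{prop:derivations} thus shows that $\psi\tor_H\psi^{-1}\subset\mathcal{D}$, where $\mathcal{D}$ and $M$ are taken with respect to $G$. By Proposition \ref{prop:conjugacy}, there is an $a\in M$ such that $a\varphi_\ast$ restricts to an isomorphism $\ell:X_H\to X_G$.

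The subspace $R'=\ell(R_H)$ of $Q(X_G)$ satisfies $R'_k=a((R_G)_k)$ by Lemma \ref{lem:graded}. It is a trivial form of $R_G$ by Proposition \ref{prop:descent}. Hence the pairs $(X_H,R_H)$ and $(X_G,R_G)$ are isomorphic over $\F_p$, and Lemma \ref{lem:relations} gives $H/D_3(H)\cong G/D_3(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $D_3(G)=1$, then $G$ has class at most two, and Theorem \ref{thm:B} gives $G\cong H/D_3(H)$. Since $|G|=|H|$, it follows that $D_3(H)=1$ and $G\cong H$.
\end{proof}

The assumption for $p=2$ in Theorem \ref{thm:B} is only used to bound the dimension of $\partial_vR$ in Proposition \ref{prop:derivations}. Our proof of Theorem \ref{thm:connected} depends on this bound, and we do not know whether the assumption can be removed.

\begin{question}
Does $FG$ determine $G/D_3(G)$ for every finite $2$-group $G$ and every field $F$ of characteristic $2$?
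\end{question}

\end{document}
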